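\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pser}{\langle p\rangle}

\title[The circle action on $THH(MU)$ to all orders]
 {The circle action and the Frobenius on topological Hochschild homology
  of complex cobordism, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $\sigma$-operator on $\pi_* THH(MU)$ to a differential
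$D = \pm t\sigma + O(t^2)$ on $\pi_* THH(MU)((t))$, given by a closed
formula in the universal formal group law, and give a formula of the same
kind for the cyclotomic Frobenius.  The resulting complexes calculate the
prismatic and syntomic cohomology of $MU$ in all degrees and at all primes.
We also determine the first nonzero differential on every power of~$t$ in
the circle Tate spectral sequences for $MU$ and $BP$.
\end{abstract}

\maketitle

\section{Introduction}

Let $MU$ be the complex cobordism spectrum, let $L = \pi_*(MU)$, and let
$F$ be the universal formal group law, with logarithm
$\log(x) = x + \sum_{n\ge1} m_n x^{n+1}$.  The circle action on $THH(MU)$
gives rise to the Tate spectral sequence
\begin{equation} \label{eq:tate}
E^2_{*,*} = \bZ[t,t^{-1}] \otimes \pi_* THH(MU) \Longrightarrow \pi_* TP(MU) \,,
\end{equation}
in which $d^2$ is $t$ times the $\sigma$-operator.  Rognes \cite{Rog20}
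chose generators $\lambda'_n$, of degree $2n+1$, in
$$
\pi_* THH(MU) = L \otimes E(\lambda'_n \mid n\ge1)
$$
and proved that $\sigma$ is the derivation with $\sigma(m_n) = \lambda'_n$
and $\sigma(\lambda'_n) = 0$.  He also proved the $p$-typical analogue for
$BP$, found a few longer differentials by comparison with $THH(\bZ)$, and
left the remaining ones open.

The $\sigma$-operator records the circle action to first order in~$t$.
Our main result is a formula that holds to all orders, together with one
for the Frobenius.  To state it, give $t, x, z_0, z_1, \dots$ degree~$-2$,
and let $\cC^q$ be the graded group of homogeneous series
$$
\sum a_{n,k} \, t^n z_1^{-k_1} \cdots z_q^{-k_q}
\qquad (a_{n,k} \in L, \ n \in \bZ, \ k_i \ge 2)
$$
that are alternating in $z_1, \dots, z_q$.  We identify
$\lambda'_{n_1} \cdots \lambda'_{n_q}$ with $\det(z_i^{-n_j-1})$, so that
$$
\cC^* = \pi_* THH(MU)((t)) \,,
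$$
graded by the exterior degree~$q$.  An element of $\cC^q$ of degree $2j$
has \emph{weight}~$j$ and \emph{total degree} $2j-q$.  Let
$\cC_a \subset \cC$ consist of the series with $n \ge a$, and let
$\widehat\cC$ be the degreewise completion of $\cC$ at a prime~$p$.

For invertible power series $u(x)$ and $g(x)$, with $g(0)=1$, put
\begin{gather*}
\delta_t u(x) = \frac{u(x +_F t) \, u(0)}{u(x) \, u(t)} \,, \qquad
\Delta_t g = \delta_t \Bigl( \prod_{i=1}^q g(z_i -_F x) \Bigr) \,, \\
\theta_{t,g}(x) = x \prod_{n\ge0} (\Delta_t^n g)(x)^{(-1)^n} \,.
\end{gather*}
We consider two substitutions.  In each of them $L$ is mapped by the
homomorphism classifying
$\theta_* F(x,y) = \theta F(\theta^{-1}x, \theta^{-1}y)$, and
$z_i \mapsto \theta(z_i)$ for $1 \le i \le q$.  They are
\begin{align}
\partial &\colon \ t \mapsto \theta(t) \,,
 & \theta &= \theta_{t,g} \,,
 & g &= \delta_t(z_0 -_F x) \,, \label{eq:partial} \\
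\varphi &\colon \ t \mapsto \theta([p](t)) \,,
 & \theta &= \theta_{[p](t),g} \,,
 & g &= \prod_{i=1}^{p-1} \frac{x +_F [i](t)}{[i](t)} \,. \label{eq:phi}
\end{align}
The first is expanded over $L((z_0))$ and the second over
$L((t))^\wedge_p$.  After substituting, we discard every monomial in which
one of the $z$-variables (including $z_0$, in the first case) has exponent
greater than~$-2$.  This gives maps
$\varphi \colon \cC^q_0 \to \widehat\cC^q$ and
$$
D = \sum_{i=0}^q (-1)^i \partial^i \colon \cC^q \longrightarrow \cC^{q+1} \,,
$$
where $\partial^i$ is $\partial$ followed by renaming
$(z_0; z_1, \dots, z_q)$ as $(z_i; z_0, \dots, \widehat{z_i}, \dots, z_q)$.

In Section~\ref{sec:fgl} we interpret these substitutions as changes of
coordinate and find the linear term of~$D$.  Section~\ref{sec:bott} contains
the topological input.  Bott periodicity trivializes the circle action on
$MU \wedge_{THH(MU)} MU \simeq MU \wedge BSU_+$, and the right unit then
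takes the orientation $x$ to $x f(x,t)$, where $f$ is the universal
symmetric $2$-cocycle.  In Section~\ref{sec:koszul} we pass from the
resulting cobar complex to $\cC^*$ by means of a Koszul resolution, and in
Section~\ref{sec:motivic} we deduce the following theorem.

\begin{theorem} \label{thm:main}
\begin{enumerate}
\item We have $D^2 = 0$, the map $\varphi$ commutes with $D$, and
$$
D(t^a y) \equiv (-1)^{|y|} \, t^{a+1} \sigma(y) \mod t^{a+2}
$$
for $y \in \pi_* THH(MU)$.
\item The spectra $TC^-(MU)$, $TP(MU)$ and $THH(MU)^{tC_n}$ have complete
and exhaustive filtrations for which $\pi_{2j-s} \gr^j$ is the weight~$j$
part of
$$
H^s(\cC_0, D) \,, \qquad H^s(\cC, D) \qquad\text{and}\qquad
H^s(\cC/[n](t)\cC, D) \,,
$$
respectively.
\item For each prime $p$ there is a strongly convergent spectral sequence
$$
E_2^{s,j} = H^s \Bigl( \operatorname{fib} \bigl( \varphi - \can \colon
 (\cC_0)^\wedge_p \to \widehat\cC \, \bigr) \Bigr)_{\text{\rm weight } j}
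\Longrightarrow \pi_{2j-s} TC(MU)^\wedge_p \,,
$$
where $\can$ is the inclusion.  Its $E_2$-term vanishes for
$2j - s < s^2 - 2$.
\end{enumerate}
\end{theorem}

For $TC^-$, $TP$ and $TC$ the filtrations are the motivic filtrations of
Hahn, Raksit and Wilson \cite{HRW22}, so these complexes calculate what
those authors call the prismatic and syntomic cohomology of~$MU$.
Reducing $D$ modulo~$t^2$ recovers the formula of \cite{Rog20}.

In Section~\ref{sec:tate} we return to~\eqref{eq:tate}.  We show that $D$
gives $d^4$ in all degrees and, $p$-locally, all differentials with target
in vertical degree at most $4p^2$, in each case up to terms of higher
exterior degree (Theorem~\ref{thm:compare}).  On the horizontal axis we
obtain a result without any bound on the length of the differential.  Let
$M_r$ be the Atiyah--Todd number, whose $p$-adic valuation is the maximum of
$i + v_p(i)$ for $1 \le i \le (r-1)/(p-1)$, or zero if there is no such~$i$.
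Thus $M_1, M_2, \dots = 1, 2, 24, 24, 2880, \dots$.

\begin{theorem} \label{thm:axis}
Let $n \ne 0$, write $(\log(t)/t)^n = \sum_i a_i t^i$, and let $r$ be
maximal with $M_r \mid n$.  Then $t^n$ survives to the $E^{2r+2}$-term
of~\eqref{eq:tate}, and
$$
d^{2r+2}(t^n) = \pm \, t^{n+r+1} \sigma(a_r) \ne 0 \,.
$$
The same holds for $THH(BP)$, with the $p$-typical logarithm and with $r$
maximal such that $v_p(M_r) \le v_p(n)$.
\end{theorem}

We do not prove that the motivic spectral sequences collapse.  Hence
Theorem~\ref{thm:main} determines their $E_2$-terms, and not the homotopy
groups themselves.  For $BP$ our results are obtained by retraction
from~$MU$; we have no smaller $p$-typical complex.

The closest recent work is that of Lun{\o}e-Nielsen and Rognes \cite{LNR26},
who determine the continuous mod~$p$ homology of $TP(MU)$ and $TP(BP)$ as
algebras with Steenrod operations.  This gives Adams-type spectral sequences
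starting from $\operatorname{Ext}$ over the Steenrod algebra; the passage to
$TC(MU)$ is left there to future work.  Our complex is integral, has the size
of the $E^2$-term of~\eqref{eq:tate}, and carries the Frobenius.  Descent
along $THH(MU) \to MU$ is due to Hahn and Wilson \cite{HW22}.  It has been
used to calculate syntomic cohomology modulo $(p, v_1, \dots, v_n)$, for
instance for $BP\langle n\rangle$ \cite{HRW22}, \cite{AK26}.  We know of no
earlier explicit complex for $MU$ itself.  Devalapurkar, Hahn, Raksit and
Yuan have announced work on prismatization of ring spectra, which we have not
seen, and which may overlap with Section~\ref{sec:bott}.

Several of our ingredients come from elsewhere.  The description of $THH(MU)$
as a Thom spectrum goes back to \cite{BCS10}, and that of $MU_*(BSU)$ by
cocycles is from \cite{AHS01}.  Multiplication by a $ku$-Euler class underlies
the sharp construction of \cite{AFG08} and \cite{CL25}.  The lift of the
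Frobenius of $MU$ that we use is that of Carmeli and Luecke \cite{CL25}.
For a polynomial algebra over a complex oriented base, the analogue of $\cC^*$
is Raksit's $F$-de Rham complex, see \cite{DM23}.  The shape of our Koszul
resolution was suggested by Ullman's equivariant version \cite{Ull12} of the
Miller splitting.

\section{Formal group laws and singular coordinates} \label{sec:fgl}

\subsection{Coordinates and cocycles}
In this section rings are commutative and evenly graded, elements are
homogeneous, and power series and completions are formed degreewise.  Let $F$
be a formal group law over a ring $R$ that is complete with respect to a
finitely generated ideal.  A \emph{point} is an element of degree $-2$ in that
ideal.  A \emph{coordinate} is a series $\theta(x) = x + \cdots$ of
degree~$-2$, or equivalently a strict isomorphism $F \to \theta_* F$.
A construction is \emph{natural} if it commutes with base change and with
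transport along strict isomorphisms.

Let $G(F)$ be the group of series $f(x,y)$ of degree~$0$ with $f(x,0) = 1$,
$f(x,y) = f(y,x)$ and
\begin{equation} \label{eq:cocycle}
f(x,y) \, f(x +_F y, w) = f(x, y +_F w) \, f(y,w) \,.
\end{equation}
Each unit $u \in R[[x]]$ gives a cocycle
$\delta u(x,y) = u(x +_F y) u(0) / u(x) u(y)$, and
$\delta_t u(x) = \delta u(x,t)$.  Given a point $t$, we let $G(F)$ act on
coordinates by
$$
(\theta \cdot f)(x) = \theta(x) f(x,t) \,.
$$

Let $H = MU_*(BSU)$.  This is a polynomial algebra over $L$, with dual
$MU^*(BSU) = L[[c_2, c_3, \dots]]$.  Tensor powers of $H$ are formed over~$L$.
By Ando, Hopkins and Strickland \cite{AHS01}, the Hopf algebra $H$
corepresents $G$.  The universal cocycle is the class of the map
$\bC P^\infty \times \bC P^\infty \to BSU$ given by $(\xi_1-1)(\xi_2-1)$,
where $\xi_i$ are the canonical line bundles.  It maps to $\delta\beta$ over
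$MU_*(BU) = L[\beta_1, \beta_2, \dots]$, where
$\beta(x) = \sum_i \beta_i x^i$ is the class of $\xi_1 - 1$.

\subsection{Singular coordinates}
Let $z = (z_1, \dots, z_q)$ be points.  An \emph{equation} for $z$ is a
generator $h$ of the ideal $(\prod_i (z_i - x))$ in $R[[x]]$.  This notion is
natural, and two equations differ by a unique unit.  Define two sets of
symbols by
\begin{align*}
P(z) &= \{ f \cdot \delta h \} \big/ \bigl( f \cdot \delta(uh)
	= (f \, \delta u) \cdot \delta h \bigr) \,, \\
\Theta(t,z) &= \{ \theta \cdot \delta_t h \} \big/
	\bigl( \theta \cdot \delta_t(uh)
	= (\theta \, \delta_t u) \cdot \delta_t h \bigr) \,.
\end{align*}
Here $f$ ranges over cocycles, $\theta$ over coordinates, $h$ over equations
and $u$ over units.  We call the elements of $\Theta(t,z)$ \emph{singular
coordinates}.  The set $P(z)$ is a $G(F)$-torsor.  A coordinate $\theta$ and an
element $\pi = f \cdot \delta h$ of $P(z)$ determine the singular coordinate
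$\theta \cdot \pi = (\theta \cdot f) \cdot \delta_t h$.

Suppose that a base change makes $z_0$ a unit, while $t, z_1, \dots, z_q$
remain points.  Then an equation for $(z_0, \dots, z_q)$ becomes an equation
for $(z_1, \dots, z_q)$.  We obtain natural \emph{forgetful maps}
\begin{equation} \label{eq:forget}
P(z_0, \dots, z_q) \to P(z_1, \dots, z_q) \,, \qquad
\Theta(t, z_0, \dots, z_q) \to \Theta(t, z_1, \dots, z_q) \,,
\end{equation}
compatible with the action of $G(F)$ and with the pairing $\theta \cdot \pi$.

Each coordinate $\theta$ provides an equation
$h_\theta(x) = \prod_i \theta(z_i -_F x)$.  We write $h_x$ for the case
$\theta(x) = x$.

\begin{lemma} \label{lem:normal}
The rule $\theta \mapsto \theta \cdot \delta_t h_\theta$ is a natural
bijection from coordinates to singular coordinates.  The preimage of
$x g(x) \cdot \delta_t h_x$ is $\theta_{t,g}$.
\end{lemma}

\begin{proof}
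Every singular coordinate has the form $x g \cdot \delta_t h_x$ for a unique
$g$ in the group $1 + xR[[x]]$.  The rule takes $xg$ to
$x \, g \, \Delta_t g \cdot \delta_t h_x$, and $\Delta_t$ is an endomorphism of
this group.  If $u \equiv 1$ mod $t^n$, with $n \ge 0$, then
$\delta_t u \equiv 1$ mod $t^{n+1}$.  Hence $\Delta_t^n g \equiv 1$ mod~$t^n$,
and $g \mapsto \prod_n (\Delta_t^n g)^{(-1)^n}$ is inverse to
$g \mapsto g \, \Delta_t g$.
\end{proof}

It follows that each tuple $(F, t, z, \vartheta)$, with
$\vartheta \in \Theta(t,z)$, is uniquely isomorphic to one with
$\vartheta = x \cdot \delta_t h_x$.  The isomorphism classes of such tuples are
therefore corepresented by
$$
A_q = L[[t, z_1, \dots, z_q]] \,.
$$

\subsection{The two substitutions}
The module of \emph{polar parts} of $R[[z_1, \dots, z_q]]$ is the quotient of
its localization at $z_1 \cdots z_q$ by the sum, over $i$, of the submodules on
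which $z_i$ has exponent at least~$-1$.  It is free over $R$ on the monomials
with all exponents at most~$-2$.  The definition depends only on the ideals
$(z_i)$, so a ring homomorphism that takes each $z_i$ to a unit multiple of
$z_i$ induces a map of polar parts.  The group $\cC^q$ arises from the
alternating polar parts of $A_q$ by completing at $t$ and then inverting~$t$.

Take the universal tuple over $A_{q+1} = L[[t, z_0, \dots, z_q]]$, invert
$z_0$, complete at the other variables, and apply~\eqref{eq:forget}.  The
resulting tuple is classified by a homomorphism
$$
\partial \colon A_q \longrightarrow L((z_0))[[t, z_1, \dots, z_q]] \,.
$$
By Lemma~\ref{lem:normal} this is~\eqref{eq:partial}.  It multiplies $t$ and
each $z_i$ by units, and is symmetric in $z_1, \dots, z_q$.  Hence $D$ is well
defined.

For $R = H^{\otimes s}$ with $s \ge 0$, let $\widehat R = R((t))^\wedge_p$.
This is a graded domain.  Its homogeneous parts are compact, and multiplication
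by $\pser = [p](t)/t$ is topologically nilpotent on them, so $\widehat R$ is
complete with respect to the ideal $([p](t)) = (\pser)$.  A coordinate
$\theta$ over $R[[t]]$ has a \emph{norm}
$$
N\theta(x) = \theta(x) \prod_{i=1}^{p-1}
	\frac{\theta(x +_F [i](t))}{\theta([i](t))} \,,
$$
which is a coordinate over $\widehat R$.  Putting $y = [i](t)$ and $w = t$
in~\eqref{eq:cocycle}, and multiplying over $0 \le i < p$, gives
\begin{equation} \label{eq:norm}
N(\theta \cdot f)(x) = N\theta(x) \, f(x, [p](t)) \,.
\end{equation}
By Lemma~\ref{lem:normal}, the substitution~\eqref{eq:phi} is the homomorphism
$A_q \to \widehat L[[z_1, \dots, z_q]]$ that classifies
\begin{equation} \label{eq:phituple}
\bigl( F, \ [p](t), \ z, \ N(x) \cdot \delta_{[p](t)} h_x \bigr) \,.
\end{equation}
It takes $t^n$ to a multiple of $\pser^n$, so it can be applied termwise to
elements of $\cC_0^q$.

\subsection{The linear term}
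Let $\sigma'(y) = (-1)^{|y|} \sigma(y)$.  By \cite{Rog20} this is the left
derivation with $\sigma'(m_n) = \lambda'_n$ and $\sigma'(\lambda'_n) = 0$.

\begin{proposition} \label{prop:linear}
We have $D(t^a y) \equiv t^{a+1} \sigma'(y)$ mod $t^{a+2}$.
\end{proposition}

\begin{proof}
In~\eqref{eq:partial} we have $g \equiv 1$ mod $t$, so $\theta \equiv xg$
mod~$t^2$.  The series $z_0 -_F x$ is $z_0 - x$ times a unit of $L[[z_0,x]]$,
and $x +_F t \equiv x + t/\log'(x)$ mod~$t^2$.  Thus, modulo $t^2$ and terms
in which $z_0$ has exponent at least~$-1$,
\begin{equation} \label{eq:first}
\theta(x) - x \equiv - t \sum_{n\ge1} z_0^{-n-1} \frac{x^{n+1}}{\log'(x)} \,.
\end{equation}
Modulo $t^2$, the map $\partial$ is the identity plus $t$ times a derivation.
Since $\theta(x) - x$ is divisible by $tx^2$, we have $\partial t \equiv t$
mod~$t^3$.  The logarithm of $\theta_* F$ is $\log \circ \, \theta^{-1}$, so
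the polar part of $\partial m_n$ is $t z_0^{-n-1}$, modulo~$t^2$.  This
accounts for $t\sigma'$.

It remains to consider the effect on the variables $z_j$.  Write
$1/\log'(x) = \sum_l \gamma_l x^l$.  By~\eqref{eq:first}, the polar part of
$\partial(z_j^{-k})$ is congruent to
$$
k t \sum_l \gamma_l \sum_{\substack{b, c \ge 2 \\ b + c = k+1-l}}
	z_0^{-b} z_j^{-c} \,.
$$
This is symmetric in $z_0$ and $z_j$.  For alternating $\omega$, the element
$q! \, D\omega$ is the antisymmetrization of $\partial^0 \omega$, so these terms
do not contribute.
\end{proof}

\section{The circle action and Bott periodicity} \label{sec:bott}

\subsection{A resolution with trivial actions}
All actions are in the Borel sense.  Write $X = THH(MU)$.  As an $E_\infty$
ring spectrum with circle action, $X$ is the tensor $S^1 \otimes MU$, see
\cite[\S IV.2]{NS18}.  Collapsing the circle gives an equivariant map
$X \to MU$, with trivial action on the target.  Let $X^\bullet$ be the
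associated cosimplicial object, so that $X^s$ is the smash product over $X$ of
$s+1$ copies of $MU$.  Let $\xi$ be the line bundle over $BS^1$ given by the
standard representation~$\bC$.

\begin{theorem} \label{thm:bott}
There are equivariant equivalences of $E_\infty$ ring spectra
$$
X^s \simeq MU \wedge (BSU^s)_+ \,,
$$
where the circle acts trivially on the right hand side.  The coface
$d^0 \colon X^s \to X^{s+1}$ is $\rho \wedge \mathrm{id}$.  Here
$\rho \colon MU \to MU \wedge BSU_+$ is the Thom diagonal
$MU \to MU \wedge BU_+$ followed by the family of maps $BU \to BSU$,
parametrized by $BS^1$, that sends $V$ to $V \otimes (\xi - 1)$.  The other
cofaces are induced by the diagonals and the base point of $BSU$, and the
codegeneracies by projections.  Moreover, $X \simeq \Tot X^\bullet$, and the
fiber of $X \to \Tot_n X^\bullet$ is $(3n+3)$-connective.
\end{theorem}

\begin{proof}
Tensoring with $MU$ preserves colimits, so $X^s = J_s \otimes MU$, where $J_s$
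is the join of $S^1$ with the set $[s] = \{0, \dots, s\}$.  Let
$bu = \Sigma^2 ku$.  The Thom spectrum functor from connective spectra over
$bgl_1(S)$ to $E_\infty$ ring spectra also preserves colimits.  Hence
$J \otimes MU$ is the Thom spectrum of
$$
J_+ \wedge bu \overset{u}\longrightarrow bu \longrightarrow bgl_1(S) \,,
$$
naturally in the space $J$, where $u$ collapses $J$ to a point \cite{RSV19}.

The join $J_1$ is the representation sphere $S^{\bC}$.  We take the vertex $0$
as its base point, so that the two vertices give the usual inclusion
$a \colon S^0 \to S^{\bC}$.  For $1 \le i \le s$, consider the map
$[s] \to [1]$ that sends $k$ to $1$ exactly when $k \ge i$.  It induces an
equivariant map $w_i \colon J_{s+} \wedge bu \to S^{\bC} \wedge bu$.  Then
$$
(u, w_1, \dots, w_s) \colon J_{s+} \wedge bu \longrightarrow
	bu \times (S^{\bC} \wedge bu)^s
$$
is an equivalence over $bu$, because $J_s$ has the homotopy type of a wedge of
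$s$ two-spheres and the maps $J_s \to J_1$ give a basis for its second
cohomology.  The constant maps $[s] \to [1]$ with values $0$ and $1$ induce
$0$ and $au$, respectively.  It follows that $d^0$ sends $(u, w_1, \dots, w_s)$
to $(u, au, w_1, \dots, w_s)$, that $d^i$ repeats $w_i$ for $1 \le i \le s$,
that $d^{s+1}$ appends $0$, and that each codegeneracy omits one~$w_i$.

A $ku$-Thom class for $\xi$ gives an equivariant equivalence of $ku$-modules
$S^{\bC} \wedge bu \simeq \Sigma^4 ku$, with trivial action on the target.  It
turns $a$ into multiplication by the Euler class in $ku^2(BS^1)$.  We choose
the Thom class so that this Euler class maps to $\xi - 1$ in $K$-theory.  Since
$\Omega^\infty \Sigma^4 ku = BSU$, passing to Thom spectra gives the asserted
equivalences and structure maps.

The fiber of $X \to MU$ is $3$-connective, and its $(n+1)$-fold smash power
over $X$ is the fiber of $X \to \Tot_n X^\bullet$.
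\end{proof}

\begin{corollary} \label{cor:cobar}
The spectrum $(X^s)^{hS^1}$ has homotopy ring
$\Omega^s = H^{\otimes s}[[t]]$.  This ring corepresents isomorphism classes of
tuples $(F, t, \theta, f_1, \dots, f_s)$ consisting of a formal group law, a
point, a coordinate and $s$ cocycles.  The cofaces corepresent the operations
that replace $(\theta, f_1)$ by $\theta \cdot f_1$, multiply two adjacent
cocycles, and omit $f_s$.  In particular, the right unit
$L[[t]] \to H[[t]]$ classifies transport along $x f(x,t)$.
\end{corollary}

\begin{proof}
The action is trivial, so $\Omega^s = (X^s)^{-*}(BS^1)$.  We orient $X^s$ by
its zeroth factor $MU$, and let $t = c_1(\xi)$.  An equivariant ring map
$X^s \to X^{s'}$ induces a multiplicative transformation of cohomology theories
on spaces over $BS^1$.  Evaluating on the spaces
$(\bC P^\infty)^k \times BS^1$ shows that the induced map
$\Omega^s \to \Omega^{s'}$ classifies the formal group, the point given by
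$\xi$, and the images of the orientation and of the classes~$f_i$.  The Thom
diagonal takes the orientation $x$ to $x\beta(x)$, and the family of maps in
Theorem~\ref{thm:bott} takes the class $\beta(x)$ of $\xi_1 - 1$ to the class
$f(x,t)$ of $(\xi_1-1)(\xi-1)$.  Hence $d^0$ takes $x$ to $x f_1(x,t)$ and $f_i$
to $f_{i+1}$.  The other structure maps are given by the Hopf algebra structure
of~$H$.
\end{proof}

\subsection{The Frobenius}
For a bounded below spectrum $Y$ with circle action we identify
$(Y^{tC_p})^{h(S^1/C_p)}$ with $(Y^{tS^1})^\wedge_p$, by
\cite[Lem.~II.4.2]{NS18}.  We use the following theorem of Carmeli and Luecke
\cite[Prop.~2.8 and \S3]{CL25}.  \emph{The Tate-valued Frobenius
$MU \to MU^{tC_p}$ factors through an $E_\infty$ map
$MU \to (MU^{tS^1})^\wedge_p$ that takes the orientation $x$ to $N(x)$.}
They note that the existence of a lift was known to Devalapurkar, Hahn, Raksit
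and Yuan, and that the formula modulo $[p](t)$ goes back to Quillen.

By the universal property of $S^1 \otimes MU$, this lift amounts to an
equivariant $E_\infty$ map $MU \to MU^{tC_p}$ that is compatible, under
$X \to MU$, with the cyclotomic Frobenius of~$X$.  Forming smash products
over~$X$, we get equivariant $E_\infty$ maps $X^s \to (X^s)^{tC_p}$, naturally
in $[s]$ and compatibly with the Frobenius of~$X$.  On homotopy fixed points
they induce a cosimplicial homomorphism
$\varphi \colon \Omega^s \to \widehat\Omega^s = H^{\otimes s}((t))^\wedge_p$.

\begin{proposition} \label{prop:frob}
The homomorphism $\varphi$ classifies
$(F, [p](t), N\theta, f_1, \dots, f_s)$.
\end{proposition}

\begin{proof}
We argue as for Corollary~\ref{cor:cobar}.  The circle acts on the target
through $S^1 \cong S^1/C_p$, and the canonical line bundle on $B(S^1/C_p)$
pulls back to $\xi^p$.  Hence the point is $t' = [p](t)$.  Let $\theta_i$ be
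the orientation from the $i$-th factor $MU$ in $X^s$, so that
$\theta_0 = \theta$ and $\theta_i = \theta_{i-1} \cdot f_i$.  By naturality,
$\theta_i$ maps to $N\theta_i$.  If $f'_i$ denotes the image of $f_i$, then
\eqref{eq:norm} gives $f'_i(x,t') = f_i(x,t')$.

Thus $f = f'_i/f_i$ is a cocycle with $f(x,t') = 1$.
By~\eqref{eq:cocycle} we have $f(x, y +_F t') = f(x,y)$, so
$f(x, [n](t')) = 1$ for all $n \ge 0$.  The points $[n](t')$ are distinct
elements of the domain $\widehat\Omega^s$.  A power series in $y$ that vanishes
at $k$ of them is divisible by $k$ linear factors, and so lies in $(t',y)^k$.
Since $k$ is arbitrary, $f = 1$.
\end{proof}

\section{A Koszul resolution} \label{sec:koszul}

\subsection{Functions on the torsors}
Let $F$ be a formal group law over a torsion-free ring~$R$.  Over
$R[[z_1, \dots, z_q]]$ we trivialize the torsor $P(z)$ by writing
\begin{equation} \label{eq:triv}
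\pi = f \cdot \delta \Bigl( \prod_i (z_i - x) \Bigr) \,.
\end{equation}
Its ring of functions is then $(R \otimes_L H)[[z_1, \dots, z_q]]$.  Let
$K^q(F)$ be the module of alternating polar parts of this ring.  Thus
$$
K^q(F) \cong R \otimes_L H \otimes \Lambda^q \,,
$$
where $\Lambda^*$ is the exterior algebra over $\bZ$ on $z^{-n}$ for $n \ge 2$.
The first map in~\eqref{eq:forget} induces a homomorphism
$$
\partial \colon (R \otimes_L H)[[z_1, \dots, z_q]] \longrightarrow
	(R \otimes_L H)((z_0))[[z_1, \dots, z_q]] \,,
$$
and we define $d = \sum_i (-1)^i \partial^i \colon K^q(F) \to K^{q+1}(F)$ as in
the introduction.

The trivialization~\eqref{eq:triv} is not natural, but the torsors and the
forgetful maps are.  So $(K^*(F), d)$ is natural in~$F$.  The action of $G$ on
$P(z)$ makes $K^q(F)$ a cofree $H$-comodule, and $d$ is a comodule map.

\begin{lemma} \label{lem:koszul}
The sequence $0 \to R \to K^0(F) \to K^1(F) \to \cdots$ is an exact complex.
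\end{lemma}

\begin{proof}
In terms of~\eqref{eq:triv}, the map $\partial$ fixes $R$ and the $z_i$, and
multiplies $f$ by $\delta(z_0 - x) = \delta(1 - x/z_0)$.  The homomorphism
$MU_*(BU) \to L[z_0^{-1}]$ taking $\beta(x)$ to $1 - x/z_0$ is given by pairing
with $\sum_n (-1)^n c_n z_0^{-n}$.  Hence $\partial$ acts on $H$ as the cap
product with this class.  The terms with $n \le 1$ have no polar part, so
$$
d = \sum_{n\ge2} (-1)^n (c_n \cap -) \otimes (z^{-n} \wedge -) \,.
$$
The module $H$ has an $L$-basis dual to the monomials in $c_2, c_3, \dots$, and
$c_n$ acts on this basis by lowering the $n$-th exponent.  Therefore $K^*(F)$ is
the tensor product of $R$ with one two-term complex of free abelian groups for
each $n \ge 2$.  Each of these has a surjective differential with
kernel~$\bZ$.
\end{proof}

\subsection{A double complex}
Let $\cE^{s,q}$ be obtained from $\Omega^s \otimes_L K^q(F)$ by completing at
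$t$ and then inverting~$t$, where $F$ is the universal formal group law.  Thus
$$
\cE^{s,q} = (H^{\otimes s} \otimes_L H \otimes \Lambda^q)((t))
$$
consists of alternating polar parts of functions of
$(F, t, \theta, f_1, \dots, f_s, z, \pi)$.  We make it cosimplicial in $s$ as in
Corollary~\ref{cor:cobar}, except that the last face now replaces
$(f_s, \pi)$ by $f_s \pi$.  The structure maps commute with $d$, because $K^*$
is a natural complex of comodules.  Hence $\cE$ is a double complex.

It has two augmentations.  Forgetting $\pi$ gives
$\Omega^\bullet[t^{-1}] \to \cE^{\bullet,0}$.  The tuple
$(F, t, z, \theta \cdot \pi)$ is classified by a homomorphism
$\iota \colon A_q \to H[[t, z_1, \dots, z_q]]$, which induces
$$
\iota \colon \cC^q \longrightarrow \cE^{0,q} \,.
$$
We have $d^0 \iota = d^1 \iota$, since
$(\theta \cdot f) \cdot \pi = \theta \cdot (f\pi)$.  We also have
$\iota \partial = \partial \iota$ as homomorphisms
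$A_q \to H((z_0))[[t, z_1, \dots, z_q]]$.  Indeed, both classify the result of
forgetting $z_0$ in $\theta \cdot \pi$, since the maps~\eqref{eq:forget} are
natural and compatible with the pairing.  Hence $\iota D = d\iota$.

Write $\cC[a,b) = \cC_a/\cC_b$, and use the same notation for $\cE$ and for
$\Omega^\bullet[t^{-1}]$.

\begin{proposition} \label{prop:double}
We have $D^2 = 0$, and the augmented rows and columns of $\cE$ are exact.  In
particular, there are quasi-isomorphisms
$$
\Omega^\bullet[t^{-1}] \longrightarrow \Tot \cE \longleftarrow \cC \,.
$$
The same holds for the subquotients $[a,b)$ with
$-\infty \le a < b \le \infty$, for their $p$-completions, and for the
quotients by $[n](t)$.
\end{proposition}

\begin{proof}
All the maps involved take $t$ to $t$ times a unit congruent to $1$ modulo~$t$.
So they preserve the $t$-adic filtration, and each graded piece is a copy of the
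one obtained by setting $t=0$.  When $t=0$, cocycles act trivially on
coordinates and $\theta \cdot \pi = \theta$.  The $q$-th row is then the cobar
complex of the cofree comodule $H \otimes \Lambda^q$, augmented by its
primitives $L \otimes \Lambda^q$, and is exact.  The $s$-th column is exact by
Lemma~\ref{lem:koszul}, with $R = H^{\otimes s}$.

Exactness for finite $[a,b)$ follows by induction.  It passes to the limit over
the surjective tower in $b$, and to the colimit over~$a$.  In particular $\iota$
is injective, so $D^2 = 0$.  All terms are torsion-free, so $p$-completion
preserves exactness.  Finally, every map also takes $[n](t)$ to $[n](t)$ times a
unit congruent to $1$ modulo~$t$.  The same argument therefore applies to the
multiples of $[n](t)$, and hence to the quotients.
\end{proof}

\begin{proposition} \label{prop:doublefrob}
There is a map of double complexes $\varphi \colon \cE_0 \to \widehat\cE$,
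semilinear over $\varphi \colon \Omega^s \to \widehat\Omega^s$, that is
compatible with both augmentations.  On $\cC_0$ it is given
by~\eqref{eq:phi}.
\end{proposition}

\begin{proof}
We pull back functions along
$$
(F, t, \theta, f_1, \dots, f_s, z, \pi) \longmapsto
(F, [p](t), N\theta, f_1, \dots, f_s, z, \pi) \,.
$$
More precisely, by Proposition~\ref{prop:frob} the norm is a strict isomorphism
$F \to \varphi_* F$ over $\widehat\Omega^s$.  By the naturality of $K^*$ it
gives a semilinear chain map
$\Omega^s \otimes_L K^* \to \widehat\Omega^s \otimes_L K^*$.  This takes
multiples of $t^n$ to multiples of $\pser^n$, so it extends continuously to
$\cE_0^{s,*} \to \widehat\cE^{s,*}$.  It commutes with $d^0$
by~\eqref{eq:norm}, and with the other cosimplicial operators because $f_i$ and
$\pi$ are unchanged.  It restricts to $\varphi$ on~$\Omega^s$.

Since the rows are exact, $\varphi$ takes $\iota(\cC_0^q)$ into
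$\iota(\widehat\cC^q)$.  To identify the restriction, let
$\epsilon \colon H[[t,z]] \to A_q$ classify $\theta = x$ and
$\pi = \delta h_x$.  This homomorphism is linear over $L[[t,z]]$, and
$\epsilon\iota$ is the identity.  The restriction is thus induced by
$\epsilon \varphi \iota$, which classifies the tuple~\eqref{eq:phituple}.
\end{proof}

\section{The motivic spectral sequences} \label{sec:motivic}

For a cosimplicial spectrum $Y^\bullet$ with homotopy in even degrees, filter
$\Tot Y^\bullet$ by
$$
\Fil^j = \Tot \tau_{\ge 2j} Y^\bullet \,.
$$
This filtration is complete, since limits commute.  It is exhaustive, since the
cofiber of $\Fil^j \to \Tot Y^\bullet$ has no homotopy in degrees $\ge 2j$.  We
have $\pi_{2j-s} \gr^j = H^s(\pi_{2j} Y^\bullet)$.  Each differential in the
associated \emph{motivic spectral sequence} raises the weight $j$ by some
$i \ge 1$, and raises $s$ by $2i+1$.  For the cosimplicial spectra below, the
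agreement with the filtrations of \cite{HRW22} follows from the descent
theorems of that paper, since $THH(MU) \to MU$ is evenly free
\cite[Ex.~4.2.3]{HRW22}.  Our proofs do not use this agreement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Propositions~\ref{prop:linear}, \ref{prop:double}
and~\ref{prop:doublefrob}.

Homotopy orbits preserve connectivity.  By the last statement of
Theorem~\ref{thm:bott}, the Tate constructions therefore commute with the
totalization of $X^\bullet$, as do the homotopy fixed points.  The spectra
$(X^s)^{hS^1}$, $(X^s)^{tS^1}$ and $(X^s)^{tC_n}$ have homotopy rings
$\Omega^s$, $\Omega^s[t^{-1}]$ and $\Omega^s[t^{-1}]/[n](t)$, all in even
degrees.  Part (2) now follows from Proposition~\ref{prop:double}.

By \cite{NS18}, the spectrum $TC(MU)^\wedge_p$ is the fiber of
$\varphi - \can \colon TC^-(MU)^\wedge_p \to TP(MU)^\wedge_p$.  Both maps are
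totalizations of cosimplicial maps, so the fiber inherits a complete and
exhaustive filtration.  Propositions~\ref{prop:double}
and~\ref{prop:doublefrob} identify the $E_2$-term.

It remains to prove the vanishing statement, which implies strong convergence.
The least weight in $\Lambda^q$ is $2 + \dots + (q+1) = q(q+3)/2$.  Suppose that
$j < q(q+3)/2$, and let $M$ be the weight $j$ part of $\widehat\cE^{s,q}$.  Only
positive powers of $t$ occur in $M$.  Hence $\can$ is bijective in this weight,
and $\varphi$ is an endomorphism of $M$ with $\varphi(M) \subset \pser M$.  Let
$\mathfrak a$ be the ideal $(p, \pser)$ in the degree zero part of
$\widehat\Omega^s$.  Since $\pser \equiv p$ mod $t$, we have
$\varphi(\mathfrak a) \subset \mathfrak a$.  By semilinearity,
$\varphi^k(M) \subset \mathfrak a^k M$, which tends to zero.  So
$\varphi - \can$ is bijective on $M$.

Taking $s = 0$ and $s=1$, and using the exactness of the rows, we see that
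$\varphi - \can$ is bijective in weight $j$ on $\widehat\cC^q$ for all such~$q$.
For $s \ge 1$, the group $E_2^{s,j}$ can therefore be nonzero only if
$j \ge (s-1)(s+2)/2$, that is, if $2j - s \ge s^2 - 2$.  For $s = 0$ it vanishes
when $j < 0$.
\end{proof}

\section{The circle Tate construction} \label{sec:tate}

\subsection{Stunted fixed points}
For a spectrum $Y$ with circle action and integers $a < b$, let $Y[a,b)$ be the
cofiber of
$$
(S^{-b\bC} \wedge Y)^{hS^1} \longrightarrow (S^{-a\bC} \wedge Y)^{hS^1} \,.
$$
Then $Y[a,a+1) = \Sigma^{-2a} Y$.  A class $t^a y$ survives to $E^{2r}$ in the
Tate spectral sequence exactly when it lifts to $Y[a,a+r)$, and its differential
is then represented by the boundary of a lift in $Y[a+r,a+r+1)$.

The homotopy of $X^s[a,b)$ is $\Omega^s[a,b)$.  So $X[a,b)$ has a motivic
spectral sequence with $E_2 = H^*(\cC[a,b))$.  It converges strongly, since
exterior degree $s$ first occurs in $\pi_* X$ in degree $s(s+2)$.  For
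$a < b < c$ the sequence $X[b,c) \to X[a,c) \to X[a,b)$ is a cofiber sequence of
filtered spectra, and on $E_2$-terms it induces the long exact sequence whose
connecting homomorphism is given by~$D$.

\begin{lemma} \label{lem:collapse}
The motivic spectral sequence for $X[a,b)$ collapses if $b - a \le 2$.  For
$X = X[0,1)$, the motivic filtration is the filtration by exterior degree, and a
class $y$ of exterior degree $q$ is detected by $\pm y \in L \otimes \Lambda^q$,
with a sign depending only on~$q$.
\end{lemma}

\begin{proof}
For $X$, the $E_2$-term $L \otimes \Lambda^*$ and the abutment are free of the
same finite rank in each degree.  So there are no differentials, and
$\pi_* \Fil^j X \to \pi_* X$ is injective.  The detection statement holds for
$q=0$.  The boundary map for $X[0,2)$ is $\pm\sigma$, and it induces $\sigma'$
on $E_2$-terms by Proposition~\ref{prop:linear}.  Rationally, exterior degree
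$q+1$ is spanned over $L$ by the images under $\sigma$ of classes of exterior
degree~$q$.  Since the spectral sequence is $L$-linear and torsion-free, the
statement follows by induction.

Now consider a class of weight $j$ in $H^q(\cC[a,a+2))$, with leading term
$t^a y$.  Then $\sigma(y) = 0$.  By the injectivity above, $t^a y$ lifts from
$\Fil^j X[a,a+1)$ to $\Fil^j X[a,a+2)$.  The given class therefore differs from
an infinite cycle by a class in the image of $H^q(\cC[a+1,a+2))$, and that is
also an infinite cycle.
\end{proof}

\begin{lemma} \label{lem:sparse}
After localization at $p$, every nonzero motivic differential for $X[a,b)$
raises $s$ by at least $2p-1$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd.  Let $k$ be a prime that generates
$(\bZ/p)^\times$.  The stable Adams conjecture provides an $E_\infty$
automorphism $\Psi^k$ of $MU_{(p)}$ that acts on $\pi_{2n}$ by $k^n$, see
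\cite[\S5]{BHLS23}.  Together with the $k$-th power map $\mu$ of $S^1$, it
induces an equivariant map $X^\bullet_{(p)} \to \mu^* X^\bullet_{(p)}$.

For $p$-local $Y$, restriction along $\mu$ and the degree $k$ map
$S^{\bC} \to \mu^* S^{\bC}$ give a natural map $Y[a,b) \to (\mu^* Y)[a,b)$.  It
is multiplication by $k^i$ on the layer $\Sigma^{-2i} Y$, hence an equivalence.
Composing with its inverse, we obtain an endomorphism $\psi$ of the filtered
spectrum $X[a,b)_{(p)}$.

The operation $\Psi^k$ multiplies both $m_n$ and $\lambda'_n = \sigma(m_n)$ by
$k^n$, while $\mu$ fixes $m_n$ and multiplies $\lambda'_n$ by~$k$.  So $\psi$
acts by $k^j$ on the weight $j$ part of each layer $\cC[i,i+1)$, and
$\psi - k^j$ is nilpotent on the weight $j$ part of $H^*(\cC[a,b))$.  A
differential that raises the weight by $i$ commutes with $\psi$, and so vanishes
unless $p-1$ divides~$i$.
\end{proof}

\subsection{Comparison of differentials}

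\begin{theorem} \label{thm:compare}
Let $y \in \pi_m THH(MU)$ have exterior degree $q$, and let $a \in \bZ$ and
$r \ge 1$.  Assume that $r \le 2$, or that $m + 2r - 1 \le 16$, or localize at
$p$ and assume that $m + 2r - 1 \le 4p^2$.  Then the following are equivalent.
\begin{enumerate}
\item There is an $\omega \in \cC^q$ with $\omega = t^a y + O(t^{a+1})$ and
$D\omega \in \cC_{a+r}$.
\item The class $t^a(y + y')$ survives to $E^{2r}$ in~\eqref{eq:tate}, for some
$y'$ whose terms have exterior degree greater than~$q$.
\end{enumerate}
If $D\omega = t^{a+r} w + O(t^{a+r+1})$, then $y'$ can be chosen so that
$$
d^{2r}(t^a(y + y')) = \pm \, t^{a+r}(w + w') \,,
$$
where the terms of $w'$ have exterior degree greater than $q+1$.
\end{theorem}

\begin{proof}
Let $n = m - 2a$.  We claim that all classes of total degree $n$ in
$H^*(\cC[a,a+r))$ and $H^*(\cC[a+1,a+r))$ are infinite cycles.  For $r \le 2$
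this is Lemma~\ref{lem:collapse}.  In general, the target of a differential on
such a class is built from groups $\pi_i X$ with $i \le m + 2r - 3$.  It has
exterior degree at least $3$, or at least $2p-1$ in the $p$-local case, by
Lemma~\ref{lem:sparse}.  These exterior degrees first occur for $i = 15$ and
$i = 4p^2-1$, respectively, and the claim follows.

Given $\omega$, lift its class in $H^q(\cC[a,a+r))$ to
$\pi_n \Fil^j X[a,a+r)$, where $2j = n+q$.  The restriction of the lift to
$X[a,a+1)$ is detected by $t^a y$, and its boundary in $X[a+r,a+r+1)$ by
$\pm t^{a+r} w$.  Lemma~\ref{lem:collapse} gives (2) and the formula.

Conversely, let $\zeta \in \pi_n X[a,a+r)$ lift $t^a(y+y')$.  It comes from
$\Fil^{(n+s)/2}$ for some $s \le q$ with $s \equiv q$ mod~$2$, and then has an
image $\bar\zeta \in H^s(\cC[a,a+r))$.  If $s < q$, then $\bar\zeta$ restricts
to zero in $\cC[a,a+1)$, so it comes from $H^s(\cC[a+1,a+r))$.  By the claim we
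can subtract a class from $X[a+1,a+r)$ so as to increase $s$ by~$2$, without
changing the restriction of~$\zeta$.  We may therefore assume that $s = q$, and
then a representative of $\pm\bar\zeta$ is the required~$\omega$.
\end{proof}

If the motivic spectral sequences of all the $X[a,b)$ collapse, then this proof
applies with no restriction on $r$ or~$m$.  We do not know whether they do.

\begin{remark}
Formula~\eqref{eq:first} gives $Dt = -t^3 \lambda'_1 + O(t^4)$.  Also,
$D\lambda'_{p^n-1} \equiv 0$ mod $p$ to all orders in $t$, because
$\theta(z_1)^{-p^n} - z_1^{-p^n}$ has no pole in $z_1$ modulo~$p$.  In
particular, $D\lambda'_3 = 2t^2 w + O(t^3)$ for a $\sigma$-cycle $w$ of
degree~$10$.  The $\sigma$-cohomology in that degree is
$\bZ/2\{\lambda'_1 \lambda'_3\}$ by \cite[\S6]{Rog20}, so $d^4(\lambda'_3) = 0$
and
$$
d^4(t^i \lambda'_3) = i \, t^{i+2} \lambda'_1 \lambda'_3 \,.
$$
This settles the parity left undetermined in \cite[\S7.3]{Rog20}.
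\end{remark}

\subsection{The horizontal axis}
We use two classical facts.  By Atiyah and Todd \cite{AT60}, the series
$(\log(1+t)/t)^n$, formed with the ordinary logarithm, has integral coefficients
modulo $t^r$ if and only if $M_r \mid n$.  By Adams and Walker \cite{AW65}, the
stable spherical fibration of $\xi$ over $\bC P^{r-1}$ has order~$M_r$.

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
We first show, for every $r \ge 1$, that $t^n$ survives to $E^{2r+2}$ if and
only if $M_r \mid n$.

Suppose that $t^n$ lifts to $X[n,n+r+1)$.  The image of the lift in
$\pi_* MU[n,n+r+1)$ is represented by a series $e = t^n + \cdots$ over $L$ with
$De \equiv 0$ mod $t^{n+r+1}$.  Strict isomorphisms preserve the logarithm of a
point, so $D(\log(t)^n) = 0$ rationally.  Since $\sigma$ is injective on
$L \otimes \bQ$ in positive degrees, Proposition~\ref{prop:linear} shows that
\begin{equation} \label{eq:log}
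e \equiv \log(t)^n \mod t^{n+r} \,.
\end{equation}
Hence $a_i \in L$ for $i < r$.  Specializing to the multiplicative formal group
law gives $M_r \mid n$.

Conversely, suppose that $M_r \mid n$.  Let $S$ be the sphere spectrum with
trivial action.  Then $S[n,n+r)$ is dual to the Thom spectrum of $n\xi$ over
$\bC P^{r-1}$, so $t^n$ lifts to $S[n,n+r)$.  Let $Y$ be the pushout of
$$
S[n,n+r+1) \longleftarrow \Sigma^{-2(n+r)} S
	\longrightarrow \Sigma^{-2(n+r)} MU \,.
$$
The maps $S \to MU \to X$ give a map $Y \to X[n,n+r+1)$.  The obstruction to
lifting further, from $S[n,n+r)$ to $Y$, lies in $\pi_{2r-1}(MU) = 0$.  We thus
obtain a lift $\zeta \in \pi_{-2n}(Y)$, and $t^n$ survives to $E^{2r+2}$.

Rationally, $\zeta = u + t^{n+r} w$, where $w \in L \otimes \bQ$ and $u$ is the
unique rational lift of $t^n$ to $S[n,n+r+1)$.  The class $u$ lifts
indefinitely.  So it has zero boundary, and by the argument for~\eqref{eq:log}
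it maps to $\log(t)^n$ in $\pi_* MU[n,n+r+1) \otimes \bQ$.  The image of $\zeta$
is integral, so $a_r + w \in L$.  The boundary of $\zeta$ in the torsion-free
group $\pi_{2r+1}(X)$ is $\pm\sigma(w)$, which differs from $\mp\sigma(a_r)$ by
a $d^2$-boundary.  This proves the formula for $d^{2r+2}(t^n)$.  When $r$ is
maximal the differential is nonzero, since $t^n$ does not survive to
$E^{2r+4}$.

The argument also works after localization at $p$, with the condition
$v_p(M_r) \le v_p(n)$.  Indeed, the integers $n$ for which $(\log(1+t)/t)^n$ is
$p$-integral modulo $t^r$ form a subgroup of $p$-power index, which must be the
$p$-part of~$M_r$.  Likewise, a stable spherical fibration over $\bC P^{r-1}$ of
order prime to $p$ is $p$-locally trivial.

Finally, there is an $E_4$ map $BP \to MU_{(p)}$ by \cite{BM13}, and Quillen's
map $MU_{(p)} \to BP$ can be realized as an $E_2$ map by
\cite[Thm.~1.2]{CM15}.  These induce maps of Tate spectral sequences in both
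directions, each preserving $t^n$.  So $t^n$ survives equally long in the two
spectral sequences, and Quillen's map carries the formula for $MU$ to the one
for~$BP$.
\end{proof}

\end{document}
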